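\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\usepackage[round]{natbib}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\1{\mathbf{1}}
\def\cS{\mathcal{S}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\DeclareMathOperator*{\argmax}{argmax}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\title{On Categorical Time Series Models with Endogenous Covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider categorical time series driven by a latent process with GARCH-type feedback. The existing stationarity theory for these models requires strictly exogenous covariates and independent errors with a regular distribution. We remove these requirements. Under the contraction condition of Fokianos and Truquet, covariates and errors may form any stationary ergodic process, subject to a logarithmic moment and a support condition. The model then has a unique stationary solution for all intercepts outside a null set, which has Hausdorff dimension zero for binary data. No intercept is excluded when the errors have bounded conditional densities with full support, as in logit and probit models with predetermined covariates. If the contraction holds only on average, the number of ergodic solutions is finite but can exceed one. Examples show that the exceptional set is unavoidable and that our condition on the decay of memory is nearly optimal.
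\end{abstract}

\section{Introduction}

This article deals with stationarity and ergodicity of categorical time series that involve both a latent process and covariates. With $N$ categories, the models have the form
\begin{equation}\label{model}
Y_t\in\argmax_{1\le i\le N}\,(d+\lambda_t+\varepsilon_t)_i,\qquad
\lambda_t=f(\lambda_{t-1},\ldots,\lambda_{t-p},Y_{t-1},\ldots,Y_{t-q},Z_t),
\end{equation}
where $d$ is an intercept, $Z_t$ is a covariate and $\varepsilon_t$ is a vector of errors. Independent Gumbel errors give the multinomial logistic model and Gaussian errors give the probit model. Feedback of this kind is used for price movements \citep{RE} and for recessions \citep{KS}. In such applications one expects the covariates to react to past shocks.

The main theorem of \citet[Theorem~1]{FT} treats the logistic model without covariates. If the recursion for $\lambda_t$ is a uniform contraction after finitely many steps, there is a unique stationary solution, and it is geometrically $\phi$-mixing. \citet{Tru} added strictly exogenous covariates. \citet{DNT} showed, for models of order one, that with such covariates a contraction on average is enough. These works use independent errors and a link with a quantitative modulus of continuity. Covariates independent of the errors are also assumed in the recent binary model of \citet{BM}. Some restriction on the link looks natural, since a contractive recursion with merely continuous transition probabilities can have several stationary laws \citep{BK,Sten}.

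Dependent errors and covariates that are not strictly exogenous have been handled for models of finite order, without a latent process, by \citet{dJW} and \citet{DT}. The latter authors point out that feedback models lie outside their framework. The difficulty is that the recursion is discontinuous and has infinite memory. Two trajectories that have agreed for a long time may still separate, and endogenous errors can be placed exactly where they do.

We take $((Z_t,\varepsilon_t))_{t\in\Z}$ to be an arbitrary stationary ergodic process. Theorem~\ref{main}, which contains Theorem~1 of \citet{FT}, gives the following.
\begin{itemize}
\item Under a contraction on average and logarithmic moments, stationary solutions exist and finitely many of them are ergodic, for all $d\in\R^{N-1}$ outside a set of Hausdorff dimension at most $N-2$. Nothing is assumed about the errors.
\item Under the contraction condition of \citet{FT}, the solution is unique for all $d$ outside such a set, provided that the errors and covariates can outweigh the past for any number of consecutive steps. The errors may be discrete, serially dependent, or functions of the covariates.
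\item If the errors have bounded conditional densities with full support, there is no exceptional intercept. This covers logit and probit models with predetermined covariates.
\end{itemize}
The unique solution is a function of the present and past of $(Z_t,\varepsilon_t)$, it attracts every trajectory, and it inherits $\alpha$- and $\beta$-mixing.

Several ideas in the proofs come from earlier work. Runs of large errors are renovating events in the sense of \citet{Bor}; see \citet{CFF} for a related construction for chains with complete connections. Obtaining a finite random set of solutions from a backward scheme goes back to \citet{Lis}; see also \citet{Moy}. Discarding a small set of parameters is familiar for the iterates of one fixed piecewise contraction \citep{NPR,Gai,GP}. The main new tool is Lemma~\ref{count}, a counting estimate which holds uniformly over all sequences of covariates and errors. This uniformity allows us to condition on rare events, and it is what gives uniqueness.

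Section~\ref{sec:inf} treats models of infinite order. Section~\ref{sec:lat} proves the main theorem and applies it to linear and non-linear models. Section~\ref{sec:sharp} shows that neither the exceptional set nor the uniformity of the contraction can be dropped, and examines how slowly the memory may decay.

\section{Models of infinite order for categorical data}\label{sec:inf}

\subsection{A pathwise formulation}

Let $E=\{1,\ldots,N\}$ with $N\ge2$. We identify $\R^{N-1}$ with the vectors of $\R^N$ whose last coordinate is zero, and we put $\|u\|=\max_{i,i'}(u_i-u_{i'})$. For $\delta\ge0$, a category $i$ is \emph{$\delta$-optimal} for $u$ if $u_i\ge\max_{i'}u_{i'}-\delta$. The vector $u$ is \emph{$\delta$-tied} if $|u_i-u_{i'}|\le\delta$ for some $i\ne i'$. We use two facts repeatedly. A category that is $\delta$-optimal for $u$ is $(\delta+\|u-u'\|)$-optimal for $u'$. If $u$ is not $\delta$-tied, its only $\delta$-optimal category is its maximizer.

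Let $\xi=(\xi_t)_{t\in\Z}$ be a stationary ergodic process with values in a Polish space. Let $g_t=g(\,\cdot\,;\xi_t,\xi_{t-1},\ldots)$ be a random continuous function from $E^{\N}$ to $\R^N$. Write $y_t^-=(y_t,y_{t-1},\ldots)$. For $d\in\R^{N-1}$, consider the recursion
\begin{equation}\label{rec}
y_t\in\argmax_{i\in E}\,\big(d+g_t(y_{t-1}^-)\big)_i .
\end{equation}
A \emph{path from time $s$} is a sequence $y\in E^{\Z}$ that satisfies (\ref{rec}) for all $t\ge s$; its earlier values are arbitrary. These paths form a nonempty compact set $\cS_s$. The elements of $\cS=\bigcap_s\cS_s$ are the \emph{solutions}. A \emph{stationary solution} is a stationary process $((\xi_t,Y_t))_{t\in\Z}$, possibly defined on a larger probability space, with $Y\in\cS$ a.s. We allow ties to be broken arbitrarily and we will prove that solutions have no ties. Our conclusions therefore hold for every tie-breaking rule.

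The memory of the model is measured by finite random variables $v_{t,m}=v_m(\xi_t,\xi_{t-1},\ldots)$, $m\ge0$, such that
\[
\|g_t(x)-g_t(x')\|\le v_{t,m}\quad\text{whenever $x$ and $x'$ have the same first $m$ coordinates.}
\]
Any such upper bounds may be used. We put $r_t=v_{t,t-1}$ for $t\ge1$.

A compactly supported probability measure $\nu$ on $\R^{N-1}$ is \emph{diffuse} if there are $C\ge1$ and $\sigma\in(0,1]$ with
\begin{equation}\label{diffuse}
\nu\{d:\ d+u\text{ is $\delta$-tied}\}\le C\delta^{\sigma}\qquad(u\in\R^N,\ \delta>0).
\end{equation}
A set of intercepts is \emph{thin} if it lies in a Borel set that is null for every diffuse measure. A thin set has Hausdorff dimension at most $N-2$, and so is Lebesgue null. Indeed, by Frostman's lemma \citep[Theorem~8.8]{Mat}, a Borel set of larger dimension carries a compactly supported probability measure giving mass $O(\delta^{N-2+\sigma})$ to balls of radius $\delta$, for some $\sigma\in(0,1]$. This measure is diffuse, because a bounded part of a slab of width $\delta\le1$ is covered by $O(\delta^{-(N-2)})$ such balls.

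\subsection{Some results about branching times}

For a word $w=(w_1,w_2,\ldots)$, finite or infinite, put $g_t[w]=g_t(w_{t-1},\ldots,w_1,1,1,\ldots)$. We call $w$ \emph{admissible} for $d$ if each letter $w_t$ is $r_t$-optimal for $d+g_t[w]$. If $y\in\cS_1$, then $(y_1,y_2,\ldots)$ is admissible. Every finite admissible word has an admissible extension by one letter. We call $n$ a \emph{branching time} if some admissible word of length $n-1$ has two such extensions. Let $\cB_n$ be the random set of those $d$ for which $n$ is a branching time. It is defined by finitely many inequalities, so $\{d\in\cB_n\}$ is jointly measurable in $d$ and $\xi$.

The next lemma is deterministic. Its bound does not involve the functions $g_t$.

\begin{lem}\label{count}
Let $\nu$ be diffuse with exponent $\sigma$. There are an even integer $L\ge2$ and a number $K\geq 1$, depending only on $\nu$ and $N$, with the following property. Let $k_j=L^jk_0$, $0\le j\le J$, be positive integers smaller than $n$, and let $\ell_0,\ldots,\ell_J\ge K$. Suppose that
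\[
\sum_{j=0}^J\frac{\ell_j}{k_j}\ge K\qquad\text{and}\qquad v_{t,m}\le e^{-\ell_j}\ \text{ whenever } k_j\le m<t\le n .
\]
Then $\nu(\cB_n)\le Kn^2\sum_{j=0}^Je^{-\sigma\ell_j/2}$.
\end{lem}

\begin{proof}
Let $S_0$ be the support of $\nu$. Enlarge the constant $C$ of (\ref{diffuse}) so that, for every $\delta\le1$, $S_0$ can be partitioned into at most $C\delta^{-(N-1)}$ Borel cells of $\|\cdot\|$-diameter at most $\delta$. Choose an even $L$, and then $K$, such that
\begin{equation}\label{const}
\frac{\sigma L}{16}\ge N-1,\qquad C\,2^{L/2}\le e^{\sigma LK/16},\qquad K\ge\max\Big(3C,\frac{8\log N}{\sigma}\Big).
\end{equation}

For $S\subset S_0$ and an integer interval $I\subset[1,n]$, let $W(I,S)$ be the set of restrictions to $I$ of the words of length $n$ that are admissible for some $d\in S$. We construct Borel sets $S_0\supset S_1\supset\cdots$ and numbers $F_j$ such that
\begin{equation}\label{ind}
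|W(I,S_j)|\le e^{F_j}\quad\text{for every interval $I\subset[1,n]$ of length $k_j$,}
\end{equation}
starting from $F_0=k_0\log N$.

Suppose that (\ref{ind}) holds at stage $j\le J$. Write $k=k_j$, $\ell=\ell_j$, $F=F_j$ and $\delta=e^{-\ell}$. For $k<t\le n$, put $\hat g_t(w)=g_t(w_{t-1},\ldots,w_{t-k},1,1,\ldots)$. For these $t$ we have $r_t\le\delta$ and $\|g_t[w]-\hat g_t(w)\|\le\delta$. Hence
\begin{equation}\label{opt}
w\text{ admissible for $d'$ and }\|d-d'\|\le\delta\quad\Longrightarrow\quad w_t\text{ is $3\delta$-optimal for }d+\hat g_t(w).
\end{equation}

\emph{Case 1: $F\le\sigma\ell/2$.} If $d\in S_j\cap\cB_n$, then by (\ref{opt}) the vector $d+\hat g_n(w)$ is $3\delta$-tied for some $w\in W([n-k,n-1],S_j)$. Therefore
\[
\nu(S_j\cap\cB_n)\le e^{F}C(3\delta)^\sigma\le3Ce^{-\sigma\ell/2},
\]
and we stop the construction.

\emph{Case 2: $F>\sigma\ell/2$.} Let $I\subset[1,n]$ be an interval of length $2k$. By (\ref{ind}), $|W(I,S_j)|\le e^{2F}$. Call $w\in W(I,S_j)$ \emph{critical for $d$} if $d+\hat g_t(w)$ is $3\delta$-tied for some $t$ in the second half of $I$. By (\ref{diffuse}), the number of critical words has $\nu$-integral at most $3Cke^{2F-\sigma\ell}$. We obtain $S_{j+1}$ by removing from $S_j$ every $d$ for which this number exceeds $e^{2F-\sigma\ell/2}$ for some $I$. By Markov's inequality,
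\[
\nu(S_j\setminus S_{j+1})\le3Cn^2e^{-\sigma\ell/2}.
\]

Partition $S_0$ into cells of diameter at most $\delta$. Let $Q$ be a cell that meets $S_{j+1}$, and fix $d\in Q\cap S_{j+1}$. Suppose that $w\in W(I,Q\cap S_{j+1})$ is not critical for $d$. By (\ref{opt}), each letter $w_t$ in the second half of $I$ is then the unique maximizer of $d+\hat g_t(w)$. So $w$ is determined by its first half, for which there are at most $e^F$ choices. Adding the critical words and using $F>\sigma\ell/2$, we get
\[
|W(I,Q\cap S_{j+1})|\le e^{F}+e^{2F-\sigma\ell/2}\le2e^{2F-\sigma\ell/2}.
\]
An interval $I'$ of length $Lk$ splits into $L/2$ intervals of length $2k$. Summing over the cells and using (\ref{const}),
\[
|W(I',S_{j+1})|\le Ce^{(N-1)\ell}\big(2e^{2F-\sigma\ell/2}\big)^{L/2}\le e^{L(F-\sigma\ell/8)}.
\]
Thus (\ref{ind}) holds at stage $j+1$ with $F_{j+1}=L(F_j-\sigma\ell_j/8)$, which is positive.

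If Case 2 occurred at every stage $j\le J$, we would have
\[
0<\frac{F_{J+1}}{L^{J+1}k_0}=\log N-\frac\sigma8\sum_{j=0}^J\frac{\ell_j}{k_j}\le0 .
\]
So Case 1 occurs at some stage. Adding the measures of the removed sets to the bound of Case 1 finishes the proof.
\end{proof}

We apply the lemma under the following condition on the memory.

\begin{description}
\item[(A)] There are $c>0$ and $m_0\ge3$ such that one of the following holds almost surely:
\begin{itemize}
\item[(i)] $\sup_{t>m\ge m_0}e^{cm-\eta t}v_{t,m}<\infty$ for every $\eta>0$;
\item[(ii)] $v_{t,m}\le\exp(-cm/\log m)$ for all $t$ and all $m\ge m_0$.
\end{itemize}
\end{description}

\begin{cor}\label{summable}
Assume \textbf{(A)} and let $\nu$ be diffuse. There are a deterministic summable sequence $(p_n)$ and an a.s.\ finite random integer $n_0$, which is a function of the array $(v_{t,m})$, such that $\nu(\cB_n)\le p_n$ for $n\ge n_0$. In case (i), $p_n$ decreases geometrically.
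\end{cor}

\begin{proof}
In case (i), fix $J$ with $(J+1)c/2\ge K$. Take $k_0=\lfloor(n-1)/L^J\rfloor$ and $\ell_j=ck_j/2$. Using (i) with $\eta=c/(4L^J)$, we see that the hypotheses of Lemma~\ref{count} hold for all large $n$.

In case (ii), take $k_0=\lceil n^\eta\rceil$, let $J$ be maximal with $k_J<n$, and put $\ell_j=ck_j/\log k_j$. As $n\to\infty$,
\[
\sum_{j=0}^J\frac{\ell_j}{k_j}=\sum_{j=0}^J\frac{c}{\log k_0+j\log L}\longrightarrow\frac{c\log(1/\eta)}{\log L},
\]
which exceeds $K$ if $\eta$ is small. So the hypotheses again hold for large $n$.

In both cases, let $p_n$ be the bound of the lemma and let $n_0$ be the first integer from which its hypotheses always hold.
\end{proof}

Call $d$ \emph{regular} if almost surely there are only finitely many branching times.

\begin{prop}\label{struct}
If $d$ is regular, there is an integer $M(d)\ge1$ with the following properties.
\begin{enumerate}
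\item Almost surely there are exactly $M(d)$ solutions, and along each of them the maximizer in (\ref{rec}) is always unique.
\item Almost surely, every infinite admissible word, and in particular every path from time $1$, coincides with a solution from some time on.
\item Stationary solutions exist. Their laws are the mixtures of at most $M(d)$ ergodic laws.
\item If with positive probability all paths from time $1$ agree on $[1,\infty)$, then $M(d)=1$.
\item If $M(d)=1$, the solution $Y_t$ is a function of $(\xi_t,\xi_{t-1},\ldots)$ and $((\xi_t,Y_t))_{t\in\Z}$ is stationary and ergodic.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\pi_t$ denote restriction to $[t,\infty)$. There are a.s.\ finitely many infinite admissible words, so $\pi_1\cS_1$ is finite. By stationarity, $\pi_t\cS_s$ is finite for all $s\le t$.

1. The sequence $(|\pi_t\cS|)_{t\in\Z}$ is finite, positive, stationary and nonincreasing. It is therefore constant in $t$, and by ergodicity it equals a deterministic integer $M(d)$. Finitely many distinct solutions are distinguished by $\pi_t$ when $t$ is small enough, so $|\cS|=M(d)$. A time $t\ge1$ at which some solution has two maximizers is a branching time. The set of all times at which this happens is thus a stationary random set that is bounded above, so it is a.s.\ empty.

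2. By compactness, the finite sets $\pi_0\cS_{-k}$ decrease to $\pi_0\cS$ as $k\to\infty$. Hence, for every $s$,
\[
\P(\pi_{s+k}\cS_s=\pi_{s+k}\cS)=\P(\pi_0\cS_{-k}=\pi_0\cS)\longrightarrow1 .
\]
So a.s., for every $s$, each path from time $s$ eventually coincides with a solution. Now let $w$ be infinite and admissible, and let $s\geq 1$ exceed all branching times. For $t\ge s$, the letter $w_t$ is the only $r_t$-optimal category for $d+g_t[w]$, so it is the maximizer. Thus $w$, preceded by ones, is a path from time $s$.

3. Given $\xi$, choose $Y$ uniformly in $\cS$. The law $\mu$ of $(\xi,Y)$ is stationary. For a shift-invariant set, the number of $y\in\cS$ such that $(\xi,y)$ belongs to it is an invariant function of $\xi$, hence a constant. So the $\mu$-measure of the set is a multiple of $1/M(d)$, and the invariant $\sigma$-field has at most $M(d)$ atoms. The law of any stationary solution is at most $M(d)\mu$. Its density is shift invariant and therefore constant on these atoms.

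4. This follows from $M(d)=|\pi_1\cS|\le|\pi_1\cS_1|$.

5. Any sequence that satisfies (\ref{rec}) on $(-\infty,t]$ extends to a solution. If $M(d)=1$, there is only one such sequence, and it is determined by $(g_s)_{s\le t}$. Stationarity and ergodicity are inherited from $\xi$.
\end{proof}

\subsection{Stationarity and uniqueness}

Let $\Omega_{n,R}$ be the event that, for each $t\in[1,n]$, there is a category $i$ with
\[
g_t(x)_i>g_t(x)_{i'}+R\quad\text{for all $i'\ne i$ and all $x\in E^{\N}$.}
\]
If $R>\|d\|$, then on this event all paths from time $1$ agree on $[1,n]$. We consider three further assumptions.

\begin{description}
\item[(B)] All the $v_{t,m}$ are measurable with respect to a $\sigma$-field $\mathcal H$ such that $\P(\Omega_{n,R}\mid\mathcal H)>0$ a.s.\ for all $n$ and $R$.
\item[(C)] We have $\sum_{t\ge1}r_t<\infty$ a.s.\ and $g_t=h_t+\varepsilon_t$. For some filtration $(\cF_t)$, the function $h_t$ and the variable $r_t$ are $\cF_{t-1}$-measurable, and $\varepsilon_t\in\R^N$ is $\cF_t$-measurable. Given $\cF_{t-1}$, each difference $\varepsilon_{it}-\varepsilon_{i't}$, $i\ne i'$, has a density bounded by a constant $b$.
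\item[(D)] In \textbf{(C)}, the law of $(\varepsilon_{it}-\varepsilon_{Nt})_{i<N}$ given $\cF_{t-1}$ has a.s.\ full support in $\R^{N-1}$, and all the $r_t$ are $\cF_q$-measurable for some fixed $q\ge1$.
\end{description}
When the $v_{t,m}$ are deterministic, \textbf{(B)} says only that $\P(\Omega_{n,R})>0$.

\begin{theo}\label{inf}
\begin{enumerate}
\item Under \textbf{(A)}, every $d$ outside a thin set is regular. Under \textbf{(A)} and \textbf{(B)}, every $d$ outside a thin set is regular with $M(d)=1$.
\item Under \textbf{(C)}, every $d$ is regular. Under \textbf{(C)} and \textbf{(D)}, $M(d)=1$ for every $d$.
\end{enumerate}
\end{theo}

\begin{proof}
1. Let $\nu$ be diffuse. By Corollary~\ref{summable} and the Borel--Cantelli lemma, almost surely $\nu$-almost every $d$ lies in finitely many $\cB_n$. By Fubini's theorem, the Borel set $\mathcal D_0$ of intercepts that are not regular is $\nu$-null. So it is thin.

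Now assume \textbf{(B)}. Let $\mathcal D_1$ be the Borel set of those $d$ for which
\[
\P\Big(\Omega_{n,R}\cap\Big\{d\notin\bigcup_{t>n}\cB_t\Big\}\Big)=0\quad\text{for all integers $n\ge1$ and $R>\|d\|$.}
\]
On the event in this display, all paths from time $1$ agree up to time $n$. They cannot separate later, since the first time of disagreement would be a branching time. By Proposition~\ref{struct}, $M(d)=1$ for $d\notin\mathcal D_0\cup\mathcal D_1$.

It remains to show that $\nu(\mathcal D_1)=0$. Take an integer $R$ larger than $\|d\|$ on the support of $\nu$, and take $n$ with $\P(n_0\le n)>0$. Since $n_0$ is $\mathcal H$-measurable, the event $A=\Omega_{n,R}\cap\{n_0\le n\}$ has positive probability. Every $d\in\mathcal D_1$ in the support of $\nu$ belongs to $\bigcup_{t>n}\cB_t$ almost surely on $A$. Hence
\[
\nu(\mathcal D_1)\,\P(A)\le\E\Big[\1_A\sum_{t>n}\nu(\cB_t)\Big]\le\P(A)\sum_{t>n}p_t .
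\]
Divide by $\P(A)$ and let $n\to\infty$.

2. By \textbf{(C)}, for every word $w$ of length $t-1$,
\begin{equation}\label{tie}
\P\big(d+g_t[w]\text{ is $r_t$-tied}\mid\cF_{t-1}\big)\le N^2b\,r_t .
\end{equation}
Let $\mathcal N_t$ be the number of admissible words of length $t$, with $\mathcal N_0=1$. An admissible word has exactly one admissible extension unless the event in (\ref{tie}) occurs, and it never has more than $N$. Therefore $\E[\mathcal N_t\mid\cF_{t-1}]\le(1+N^3b\,r_t)\mathcal N_{t-1}$, and $\mathcal N_t/\prod_{s\le t}(1+N^3b\,r_s)$ is a nonnegative supermartingale. As $\sum_t r_t<\infty$, the sequence $(\mathcal N_t)$ is a.s.\ bounded. It is nondecreasing and increases at every branching time, so $d$ is regular.

Now assume \textbf{(D)} and fix $R>\|d\|$. Since $h_t$ is bounded and $\cF_{t-1}$-measurable, the support condition gives $\P(\Omega_{t,R}\mid\cF_{t-1})>0$ a.s.\ on $\Omega_{t-1,R}$, where $\Omega_{0,R}$ is the sure event. In particular $\P(\Omega_{q,R})>0$. Choose $n\ge q$ such that the event $A'=\{N^2b\sum_{t>n}r_t\le1/2\}\in\cF_q$ satisfies $\P(A'\cap\Omega_{q,R})>0$. Then also $\P(A'\cap\Omega_{n,R})>0$.

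Let $\zeta$ be the path from time $1$ whose past consists of ones and whose ties are broken by the smallest index. It is adapted. If a path from time $1$ first differs from $\zeta$ at a time $t\geq 1$, then $d+g_t[\zeta]$ is $r_t$-tied. On $\Omega_{n,R}$ no path differs from $\zeta$ on $[1,n]$. On $A'$, by (\ref{tie}), the conditional probability given $\cF_n$ that $d+g_t[\zeta]$ is $r_t$-tied for some $t>n$ is at most $1/2$. So all paths from time $1$ agree on $[1,\infty)$ with positive probability, and $M(d)=1$.
\end{proof}

\begin{Remark}
For the linear logistic model of infinite order with coefficient matrices $A_j$, one can take $r_t$ proportional to $\sum_{j\ge t}|A_j|$. Part 2 thus shows that the condition $\sum_j j|A_j|<\infty$ of \citet{FT} still gives a unique ergodic solution when arbitrary predetermined covariates are added to the index. For models of finite order, $v_{t,m}=0$ for large $m$ and no moment condition is needed, in agreement with \citet{DT}.
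\end{Remark}

\section{Models with a latent process}\label{sec:lat}

We return to model (\ref{model}), with $f$ measurable, $\lambda_t\in\R^{N-1}$ and $\varepsilon_t\in\R^N$. Throughout this section, $\xi_t=(Z_t,\varepsilon_t)$ is stationary and ergodic, and $|\cdot|$ is the Euclidean norm.

\subsection{The main result}

For $y\in E^q$ and $x=(x_1,\ldots,x_p)\in\R^{(N-1)p}$, put
\[
G_{y,z}(x)=\big(f(x,y,z),x_1,\ldots,x_{p-1}\big).
\]
For $s<t$, let $\cL(s,t)$ be the largest Lipschitz constant of $G_{y_t,Z_t}\circ\cdots\circ G_{y_{s+1},Z_{s+1}}$ over all $y_{s+1},\ldots,y_t\in E^q$, and let $\cL(t,t)=1$. Our basic assumption is a contraction on average.

\begin{description}
\item[(L)] $\E\log^+\cL(0,1)<\infty$, $\ \E\log\cL(0,k)<0$ for some $k\ge1$, and $\E\log^+\max_y|G_{y,Z_0}(0)|<\infty$.
\end{description}
For uniqueness we sometimes add the following uniform bounds, in which $K_0$ and $\kappa\in(0,1)$ are constants.
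\begin{description}
\item[(U1)] $\cL(0,1)\le K_0$ and $\cL(0,k)\le\kappa$ a.s., for some $k\ge1$.
\item[(U2)] $|G_{y,z}(x)-G_{y',z}(x)|\le K_0$ for all $x,y,y',z$.
\end{description}
Without covariates, \textbf{(U1)} and \textbf{(U2)} are the hypotheses of \citet[Theorem~1]{FT}, and they imply \textbf{(L)}.

We show below that, under \textbf{(L)}, the limit
\begin{equation}\label{H}
H_t(y_{t-1}^-)=\lim_{s\to-\infty}G_{V_t,Z_t}\circ\cdots\circ G_{V_{s+1},Z_{s+1}}(0),\qquad V_u=(y_{u-1},\ldots,y_{u-q}),
\end{equation}
exists. We write $h_t$ for the first $N-1$ coordinates of $H_t$, and we define $\Omega_{n,R}$ with $g_t=h_t+\varepsilon_t$.

A \emph{trajectory} is a sequence $(\lambda'_t,Y'_t)$ that satisfies (\ref{model}) for $t\ge1$, from arbitrary initial values. We say that the model is \emph{stable at $d$} if the following hold.
\begin{itemize}
\item There is exactly one stationary solution $(\lambda_t,Y_t)$. It is ergodic, it has no ties, and it is a function of $(\xi_t,\xi_{t-1},\ldots)$.
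\item Almost surely, every trajectory satisfies $Y'_t=Y_t$ for all large $t$, and $\lambda'_t-\lambda_t\to0$.
\end{itemize}

\begin{theo}\label{main}
Assume \textbf{(L)}.
\begin{enumerate}
\item For every $d$ outside a thin set, stationary solutions of (\ref{model}) exist, they have no ties, and their laws are the mixtures of finitely many ergodic laws.
\item The model is stable at every $d$ outside a thin set in each of the following cases:
\begin{itemize}
\item[(a)] \textbf{(U1)} and \textbf{(U2)} hold, and $\P(\Omega_{n,R})>0$ for all $n$ and $R$;
\item[(b)] for every $n$, the law of $(\varepsilon_{it}-\varepsilon_{Nt})_{i<N,\,1\le t\le n}$ given the whole process $Z$ has a.s.\ full support.
\end{itemize}
\item Let $\cF_{t-1}$ be generated by $Z_t,\xi_{t-1},\xi_{t-2},\ldots$ Suppose that, given $\cF_{t-1}$, the differences $\varepsilon_{it}-\varepsilon_{i't}$, $i\neq i'$, have densities bounded by a constant. Then the conclusion of part 1 holds for every $d$. If moreover $(\varepsilon_{it}-\varepsilon_{Nt})_{i<N}$ has a.s.\ full support given $\cF_{t-1}$, and \textbf{(U1)} holds, the model is stable at every $d$. Assumption \textbf{(U1)} can be omitted if the conditions on the errors hold with the whole process $Z$ added to $\cF_{t-1}$.
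\item If the model is stable at $d$ and $\xi$ is $\alpha$-mixing or $\beta$-mixing, then so is $((\xi_t,Y_t))_{t\in\Z}$. If there are no covariates and the errors are i.i.d., then $(Y_t)$ is $\phi$-mixing with geometrically decreasing coefficients. This holds for $d$ outside a thin set under the hypotheses of part 2, and for every $d$ under the hypotheses for stability in part 3.
\end{enumerate}
\end{theo}

\begin{proof}
\emph{Step 1: reduction to a model of infinite order.} Put $a_j=\max(\log\cL(j,j+k),-R)$, with $R$ so large that $\E a_0=-ck$ for some $c>0$. Split $(s,t]$ into blocks of length $k$ and at most $2k$ single steps, and average over the $k$ possible offsets of the blocks. This gives
\[
\log\cL(s,t)\le\frac1k\sum_{j=s}^{t-k}a_j+2k\max_{s\le j\le t}\log^+\cL(j,j+1).
\]
Apply the ergodic theorem in both time directions. We find that a.s., for every $\eta>0$, there is a finite $C_\eta$ with
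\begin{equation}\label{temp}
\cL(s,t)\le C_\eta e^{-c(t-s)+\eta(|s|+|t|)},\qquad\gamma_s:=\max_y|G_{y,Z_s}(0)|\le C_\eta e^{\eta|s|},\qquad s\le t .
\end{equation}
The terms of (\ref{H}) with indices $s-1$ and $s$ differ by at most $\cL(s,t)\gamma_s$. So the limit exists uniformly in $y$, and $H_t$ is continuous. It satisfies $H_t(y_{t-1}^-)=G_{V_t,Z_t}(H_{t-1}(y_{t-2}^-))$ and $|H_t|\le\sum_{s\le t}\cL(s,t)\gamma_s$. By (\ref{temp}), the variables
\[
\rho_t=1+\sup_{x,x'}|H_t(x)-H_t(x')|
\]
are a.s.\ $O(e^{\eta|t|})$ for every $\eta>0$.

Two pasts that share $y_{t-1},\ldots,y_{t-m}$ use the same last $m'=(m-q+1)^+$ maps in (\ref{H}). Since $\|u\|\le2|u|$, we may take
\begin{equation}\label{v}
v_{t,m}=2\,\cL(t-m',t)\,\rho_{t-m'}
\end{equation}
for $g_t=h_t+\varepsilon_t$. Then \textbf{(A)}(i) holds and $\sum_t r_t<\infty$ a.s.

Consider a stationary solution of (\ref{model}) and put $X_t=(\lambda_t,\ldots,\lambda_{t-p+1})$. For $s<t$,
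\[
|X_t-H_t(Y_{t-1}^-)|\le\cL(s,t)\,|X_s-H_s(Y_{s-1}^-)| .
\]
As $s\to-\infty$, the first factor tends to zero a.s., while the law of the second does not depend on $s$. Hence $X_t=H_t(Y_{t-1}^-)$ a.s. Conversely, every stationary solution of (\ref{rec}) gives one of (\ref{model}) through this formula. Part 1 now follows from Theorem~\ref{inf} and Proposition~\ref{struct}.

\emph{Step 2: if $d$ is regular and $M(d)=1$, the model is stable at $d$.} This step is valid for (\ref{v}) and for any larger choice of $v_{t,m}$. Only the statement about trajectories remains to be proved. Let $(\lambda'_t,Y'_t)$ be a trajectory. Define $X'_t$ as above, and extend $Y'$ to the past by ones. Then
\[
|X'_t-H_t(Y'^{\,-}_{t-1})|\le\cL(0,t)\,|X'_0-H_0(Y'^{\,-}_{-1})|\longrightarrow0 .
\]
Choose $s\geq 1$ such that the left side is at most $1$ for all $t\ge s$. Let $\tilde y$ be $Y'$ with its letters at times up to $s$ replaced by ones. For $t>s$, put $m=t-s-1$ and $u=t-m'$. Then $u>s$, so $|X'_u-H_u(\tilde y_{u-1}^-)|\le\rho_u$. The sequences $Y'$ and $\tilde y$ use the same maps from time $u$ to time $t$. Hence
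\[
\|\lambda'_t-h_t(\tilde y_{t-1}^-)\|\le v_{t,t-s-1}.
\]
This means that $(Y'_{s+1},Y'_{s+2},\ldots)$ is admissible for the model shifted by $s$. Part 2 of Proposition~\ref{struct} holds a.s.\ for all shifts at once, so $Y'_t=Y_t$ for large $t$. From then on $X'_t$ and $X_t$ are updated by the same maps, and (\ref{temp}) gives $X'_t-X_t\to0$.

\emph{Step 3: proof of parts 2 and 3.} Under \textbf{(U1)} we have $\cL(s,t)\le K_1\kappa^{(t-s)/k}$ for a constant $K_1$. If \textbf{(U2)} also holds, changing one map at a time in (\ref{H}) gives $\rho_t\le1+K_0\sum_{s\le t}\cL(s,t)$, which is bounded by a constant. In case 2(a) we can therefore replace (\ref{v}) by a deterministic geometric sequence. Then \textbf{(A)} holds, and \textbf{(B)} holds with $\mathcal H$ trivial. In case 2(b), both $h_t$ and (\ref{v}) are functions of $Z$, and $h_t$ is bounded. So \textbf{(B)} holds with $\mathcal H$ generated by $Z$.

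In part 3, $h_t$ and (\ref{v}) are $\cF_{t-1}$-measurable, so \textbf{(C)} holds. Under \textbf{(U1)}, replace $\cL(t-m',t)$ in (\ref{v}) by $K_1\kappa^{m'/k}$. Then $r_t$ is a deterministic multiple of $\rho_{\min(t,q)}$, which is $\cF_q$-measurable, and \textbf{(D)} holds. If $Z$ has been added to the filtration, \textbf{(D)} already holds for (\ref{v}). Theorem~\ref{inf} and Step 2 give parts 2 and 3.

\emph{Step 4: proof of part 4.} Let $Y^{(s)}$ be the trajectory started after time $s$ from fixed initial values, with ties broken by the smallest index. It is a function of $(\xi_t)_{t>s}$. By stability,
\[
\Delta_l=\P\big(Y^{(0)}_t\ne Y_t\text{ for some }t\ge l\big)\longrightarrow0\qquad(l\to\infty).
\]
The past of $(\xi,Y)$ generates the same $\sigma$-field as the past of $\xi$. Replacing $(Y_t)_{t\ge n}$ by $(Y_t^{(n-l)})_{t\ge n}$ gives, for $l<n$,
\[
\alpha_{(\xi,Y)}(n)\le\alpha_\xi(n-l)+2\Delta_l,\qquad\beta_{(\xi,Y)}(n)\le\beta_\xi(n-l)+2\Delta_l .
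\]
Taking $l=\lfloor n/2\rfloor$ proves the first assertion.

Now suppose that there are no covariates and that the errors are i.i.d. Then $v_{t,m}$ is deterministic and decreases geometrically, and $g_t$ depends only on $\varepsilon_t$. Let $\Theta$ be the first time $t\ge1$ at which two paths from time $1$ differ. It is a stopping time for $(\varepsilon_t)_{t\ge1}$. For the intercepts retained in the proof of Theorem~\ref{inf}, that proof shows $\P(\Theta=\infty)>0$.

Moreover, $\P(\Theta=n)$ decreases geometrically. Under the hypotheses of part 3, it is at most $N^2b\,r_n$ by (\ref{tie}). Under those of part 2, it is at most $\P(d\in\cB_n)$. For each diffuse $\nu$, Corollary~\ref{summable} gives $\int\sum_ne^{\theta n}\P(d\in\cB_n)\,d\nu<\infty$ for some $\theta>0$. So the intercepts for which $\P(d\in\cB_n)$ does not decrease geometrically form a thin set, which we discard.

It follows that $\E[e^{\theta\Theta};\Theta<\infty]<1$ for small $\theta>0$. Each time $\Theta$ is finite, start again with all paths from the next instant. The successive durations are i.i.d., so the sum $\Sigma$ of those preceding the first infinite one satisfies $\E e^{\theta\Sigma}<\infty$. All paths from time $1$ agree after time $\Sigma$. In particular $Y_t=\zeta_t$ for $t>\Sigma$, with $\zeta$ as in the proof of Theorem~\ref{inf}. The pair $(\zeta,\Sigma)$ is independent of $(Y_t)_{t\le0}$, so $\phi(n)\le2\P(\Sigma\ge n)$.
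\end{proof}

\begin{Remark}
Suppose that the covariates are absent or strictly exogenous. A stationary process specified by multinomial logistic conditional probabilities can then be written in the form (\ref{model}), with i.i.d.\ Gumbel errors independent of $Z$. It suffices to draw the $\varepsilon_t$ independently given the whole process, each from the Gumbel law conditioned on $Y_t$ being the maximizer. Differences of independent Gumbel variables have bounded densities and full support. Hence Step 1 and parts 3 and 4 contain Theorem~1 of \citet{FT}. For logit and probit models of order one with strictly exogenous covariates, existence and uniqueness in law under a contraction on average are due to \citet{DNT}.
\end{Remark}

\subsection{Linear models}

Let $e(y)\in\R^{N-1}$ be the vector of indicators of the first $N-1$ categories, and consider
\[
\lambda_t=\sum_{j=1}^pA_j\lambda_{t-j}+\sum_{j=1}^qB_je(Y_{t-j})+\Gamma Z_t,\qquad\mathcal P(z)=I-\sum_{j=1}^pA_jz^j .
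\]
Assume that $\det\mathcal P$ has no zero in the closed unit disc and that $\E\log^+|Z_0|<\infty$. A constant term $A_0$ in this recursion corresponds to the intercept $d=\mathcal P(1)^{-1}A_0$. Write $\mathcal P(z)^{-1}=\sum_{j\geq 0}\Psi_jz^j$ and put $U_t=\varepsilon_t+\sum_{j\ge0}\Psi_j\Gamma Z_{t-j}$.

\begin{cor}\label{lin}
\begin{enumerate}
\item If $\varepsilon_t$ is independent of $(Z_t,\xi_{t-1},\xi_{t-2},\ldots)$ and has i.i.d.\ Gumbel coordinates or a nondegenerate Gaussian law, the model is stable at every $d$.
\item Let $N=2$ and let $\xi$ be any stationary ergodic process. If the random variable $\min_{1\le t\le n}|U_{1t}-U_{2t}|$ is unbounded for every $n$, the model is stable at every $d$ outside a set of Hausdorff dimension zero.
\end{enumerate}
\end{cor}

\begin{proof}
The companion matrix has spectral radius less than one, so \textbf{(L)}, \textbf{(U1)} and \textbf{(U2)} hold. The first assertion is part 3 of Theorem~\ref{main}. For the second, $g_t-U_t$ is bounded by a constant. Hence $\P(\Omega_{n,R})>0$ for all $n$ and $R$, and part 2(a) applies.
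\end{proof}

\subsection{Non-linear models}

Code binary data as $Y_t\in\{0,1\}$ and consider the threshold model
\[
\lambda_t=\beta_1\max(\lambda_{t-1},0)+\beta_2\min(\lambda_{t-1},0)+a_0(Z_t)+a_1(Z_t)Y_{t-1},
\]
where $|\beta_1|,|\beta_2|<1$ and $a_0(Z_0)$, $a_1(Z_0)$ have logarithmic moments. Here \textbf{(L)} and \textbf{(U1)} hold. With a logit or probit link and predetermined covariates, the model is therefore stable at every intercept, even if the interaction $a_1$ is unbounded. If $a_1$ is bounded, \textbf{(U2)} holds as well, and part 2(a) of Theorem~\ref{main} allows arbitrary stationary ergodic errors and covariates satisfying its support condition.

In particular, take i.i.d.\ unbounded errors and no covariates. The link can then be an arbitrary distribution function with unbounded support, continuous or not. All the conclusions of \citet[Theorem~1]{FT}, including geometric $\phi$-mixing, remain true outside a set of intercepts of dimension zero.

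\section{Sharpness of the assumptions}\label{sec:sharp}

In this section the data are binary unless stated otherwise. We write $Y_t=1$ if the \emph{index} $d+g_t(Y_{t-1}^-)$ is positive and $Y_t=0$ if it is negative, where $g_t$ and $\varepsilon_t$ now denote differences between the two categories.

\subsection{Exceptional intercepts occur}

Let $(\eta_t)$ be i.i.d., giving positive mass to every even integer and to nothing else. Put
\[
\lambda_t=\tfrac12(\lambda_{t-1}+Y_{t-1}),\qquad\varepsilon_t=\eta_t-\sum_{j\ge1}2^{-j}\1\{\eta_{t-j}>0\}.
\]
The second part of Corollary~\ref{lin} applies. At $d=0$, the process $Y_t=\1\{\eta_t>0\}$ has index $\eta_t$. The process $Y_t=\1\{\eta_t\ge0\}$ has index $\eta_t+\sum_{j\geq 1}2^{-j}\1\{\eta_{t-j}=0\}$, where the sum lies in $(0,1)$ a.s. Both are stationary solutions of $Y_t=\1\{\lambda_t+\varepsilon_t>0\}$.

For $N\ge3$, use $\lambda_t$ and $\varepsilon_t$ as first coordinates and set the other coordinates to zero. Uniqueness then fails whenever $d_1=d_2>\max_{i\ge3}d_i$. These intercepts form a set of dimension $N-2$, so the bound on the dimension is attained.

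\subsection{Contraction on average does not give uniqueness}

Let $(\varepsilon_t)$ be i.i.d.\ logistic, and put
\[
Z_t=\1\{|\varepsilon_{t-1}|\le1\},\qquad\lambda_t=(1-Z_t)\lambda_{t-1}+4Z_t(2Y_{t-1}-1).
\]
The covariate is bounded and predetermined, and $\cL(0,1)=1-Z_1$. All hypotheses of parts 2(a) and 3 of Theorem~\ref{main} hold except \textbf{(U1)}.

Let $|d|<3$. If $\lambda_{t-1}=\pm4$ and $Z_t=1$, the index at time $t-1$ has the sign of $\lambda_{t-1}$, so $\lambda_t=\lambda_{t-1}$. The same equality holds when $Z_t=0$. Thus $\lambda_t\equiv4$ and $\lambda_t\equiv-4$ give two ergodic solutions, for a whole interval of intercepts. So \textbf{(U1)} cannot be dropped, and the uniqueness theorem of \citet{DNT} does not extend to predetermined covariates. What survives is the finiteness in Theorem~\ref{main}.

\subsection{The decay of memory}

\begin{prop}\label{counter}
Let $(\bar v_m)_{m\geq 1}$ be a nonincreasing sequence in $(0,1]$. There is a binary model (\ref{rec}) satisfying \textbf{(B)}, with $v_{t,m}=\bar v_m$ for all large $m$, which has exactly two solutions for uncountably many $d$. Both solutions are stationary and have no ties. If
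\begin{equation}\label{conv}
\sum_{m\ge1}\frac{\log(1/\bar v_m)}{m^2}<\infty,
\end{equation}
the model can be chosen so that this holds for every $d\in(0,1)$ that is not a dyadic rational.
\end{prop}

\begin{proof}
After each forced run, the process will read the binary digits of $d$. It will use them to cancel $d$ and recover a letter stored before the run.

\emph{A schedule for the digits.} Put $\delta_u=\bar v_{2^{u+2}}/4$. Take $u_0\ge1$ and integers $n_u\ge1$, $u\ge u_0$, with $\sum_un_u2^{-u}\le1$. Proceeding by increasing $u$, we can choose $n_u$ residue classes modulo $2^u$ for each $u$, all of them disjoint. Number the classes $i=1,2,\ldots$ by increasing modulus and, for equal moduli, by increasing least nonnegative element. Let $2^{u(i)}$ be the modulus of class $i$. We also need integers $1\le a_1<a_2<\cdots$ such that
\begin{equation}\label{tail}
\sum_{i:\,u(i)>u}2^{-a_i}\le\delta_u\qquad(u\ge u_0).
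\end{equation}
In general, take $n_u=1$ and let $a_i$ grow fast enough. Under (\ref{conv}), take $n_u=\lceil\log_2(1/\delta_u)\rceil$ and $a_i=i$. This is allowed for large $u_0$, because $\sum_un_u2^{-u}$ converges by Cauchy condensation.

We consider the intercepts $d=\sum_i\omega_i2^{-a_i}$, where $\omega\in\{0,1\}^{\N}$ has infinitely many zeros and infinitely many ones.

\emph{The model.} Time is divided into epochs. An epoch of type $u\ge u_0$ has length $2^{u+2}$. The types are i.i.d., every type has positive probability, and the mean length is finite. Let $\xi_t$ record the type of the current epoch and the position within it. This is an irreducible positive recurrent Markov chain, and we take its stationary version. An epoch of type $u$ has three parts.
\begin{itemize}
\item During the first $2^{u+1}-1$ steps, $g_t=u$.
\item The next $2^{u+1}$ steps are labelled $\tau=0,\ldots,2^{u+1}-1$. Let $\hat y_j$ be the letter at the latest earlier labelled step of this epoch whose label is in class $j$, or $0$ if there is none. If $\tau$ is in class $i$, put $g_t=-2^{-a_i}-\sum_{j<i}2^{-a_j}\hat y_j$. If $\tau$ is in no class, put $g_t=1$.
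\item At the last step, put $g_t=-\sum_{j:\,u(j)\le u}2^{-a_j}\hat y_j+\delta_u(2y_{t-2^{u+2}}-1)$.
\end{itemize}
The first part gives $\P(\Omega_{n,R})>0$ for all $n$ and $R$.

To bound the memory, let $2^{u'}\le m<2^{u'+1}$ with $u'\ge u_0$. The letter $\hat y_j$ has lag at most $2^{u(j)}$. By (\ref{tail}), those with lag greater than $m$ have total weight at most $\delta_{u'}\le\bar v_m/4$. The term $\delta_u(2y_{t-2^{u+2}}-1)$ matters only if $m<2^{u+2}$, and it then contributes $2\delta_u\le\bar v_m/2$. So we may take $v_{t,m}=\bar v_m$ for $m\ge2^{u_0}$ and $v_{t,m}=2$ otherwise. Hence \textbf{(B)} holds.

\emph{The solutions.} Since $d$ is positive and not dyadic, there are no ties in the first two parts of an epoch, and the letters there are determined by $d$ and $\xi_t$. We claim that a step of class $i$ with label $\tau\ge2^{u(i)}$ produces the letter $\omega_i$.

We argue by induction on $i$. For $j<i$, the latest step of class $j$ has label at least $2^{u(j)}$. If $u(j)<u(i)$, this is because $\tau-2^{u(j)}\ge2^{u(j)}$. If $u(j)=u(i)$, it is because class $j$ precedes class $i$ within each period. So $\hat y_j=\omega_j$ for $j<i$, and the index equals
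\[
(\omega_i-1)2^{-a_i}+\sum_{j>i}\omega_j2^{-a_j}.
\]
This is positive if $\omega_i=1$ and negative otherwise, which proves the claim.

At the last step of an epoch of type $u$, the latest step of each class $j$ with $u(j)\le u$ has label at least $2^u$, so $\hat y_j=\omega_j$. By (\ref{tail}), the index is $\delta_u(2y_{t-2^{u+2}}-1)$ plus a number in $(0,\delta_u)$. The last letter of each epoch therefore repeats the last letter of the previous one, without a tie. There are exactly two solutions, according to whether these letters are all $0$ or all $1$. Both are functions of $\xi_t$.
\end{proof}

\begin{Remark}
The first assertion shows that the thin set in Theorem~\ref{inf} can be uncountable, however fast the memory decays. Now take $\bar v_m=\exp(-m/(\log m)^a)$ for large $m$. Under \textbf{(B)}, uniqueness holds for almost every intercept when $a\le1$, by Theorem~\ref{inf}. It can fail for almost every intercept in an interval when $a>1$, by Proposition~\ref{counter}. So the power of the logarithm in \textbf{(A)}(ii) is optimal. We have not determined the exact threshold between \textbf{(A)}(ii) and (\ref{conv}). This gap does not affect Theorem~\ref{main}, where the memory decays geometrically.
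\end{Remark}

\begin{thebibliography}{99}

\bibitem[Borovkov(1998)]{Bor}
Borovkov, A.~A. (1998). \emph{Ergodicity and Stability of Stochastic Processes}. Wiley.

\bibitem[Bramson and Kalikow(1993)]{BK}
Bramson, M. and S.~Kalikow (1993). Nonuniqueness in $g$-functions. \emph{Israel J. Math.} 84, 153--160.

\bibitem[Bykhovskaya and Meddahi(2026)]{BM}
Bykhovskaya, A. and N.~Meddahi (2026). Generalized autoregressive multivariate models: from binary to Poisson. arXiv:2604.14394.

\bibitem[Comets et~al.(2002)]{CFF}
Comets, F., R.~Fern\'andez and P.~A. Ferrari (2002). Processes with long memory: regenerative construction and perfect simulation. \emph{Ann. Appl. Probab.} 12, 921--943.

\bibitem[Debaly and Truquet(2021)]{DT}
Debaly, Z.~M. and L.~Truquet (2021). Iterations of dependent random maps and exogeneity in nonlinear dynamics. \emph{Econometric Theory} 37, 1135--1172.

\bibitem[de~Jong and Woutersen(2011)]{dJW}
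de~Jong, R.~M. and T.~Woutersen (2011). Dynamic time series binary choice. \emph{Econometric Theory} 27, 673--702.

\bibitem[Doukhan et~al.(2023)]{DNT}
Doukhan, P., M.~H. Neumann and L.~Truquet (2023). Stationarity and ergodic properties for some observation-driven models in random environments. \emph{Ann. Appl. Probab.} 33. arXiv:2007.07623.

\bibitem[Fokianos and Truquet(2019)]{FT}
Fokianos, K. and L.~Truquet (2019). On categorical time series models with covariates. \emph{Stochastic Process. Appl.} 129, 3446--3462.

\bibitem[Gaiv\~ao(2022)]{Gai}
Gaiv\~ao, J.~P. (2022). Hausdorff dimension of the exceptional set of interval piecewise affine contractions. arXiv:2211.14140.

\bibitem[Gaiv\~ao and Pires(2024)]{GP}
Gaiv\~ao, J.~P. and B.~Pires (2024). Multi-dimensional piecewise contractions are asymptotically periodic. arXiv:2405.08444.

\bibitem[Kauppi and Saikkonen(2008)]{KS}
Kauppi, H. and P.~Saikkonen (2008). Predicting US recessions with dynamic binary response models. \emph{Rev. Econ. Stat.} 90, 777--791.

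\bibitem[Lisek(1982)]{Lis}
Lisek, B. (1982). A method for solving a class of recursive stochastic equations. \emph{Z. Wahrsch. Verw. Gebiete} 60, 151--161.

\bibitem[Mattila(1995)]{Mat}
Mattila, P. (1995). \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press.

\bibitem[Moyal(2015)]{Moy}
Moyal, P. (2015). A generalized backward scheme for solving nonmonotonic stochastic recursions. \emph{Ann. Appl. Probab.} 25, 582--599.

\bibitem[Nogueira et~al.(2014)]{NPR}
Nogueira, A., B.~Pires and R.~A. Rosales (2014). Asymptotically periodic piecewise contractions of the interval. \emph{Nonlinearity} 27, 1603--1610.

\bibitem[Russell and Engle(2005)]{RE}
Russell, J.~R. and R.~F. Engle (2005). A discrete-state continuous-time model of financial transactions prices and times. \emph{J. Bus. Econom. Statist.} 23, 166--180.

\bibitem[Stenflo(2001)]{Sten}
Stenflo, \"O. (2001). A note on a theorem of Karlin. \emph{Statist. Probab. Lett.} 54, 183--187.

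\bibitem[Truquet(2020)]{Tru}
Truquet, L. (2020). Coupling and perturbation techniques for categorical time series. \emph{Bernoulli} 26, 3249--3279.

\end{thebibliography}
\end{document}
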